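\documentclass[10pt,english]{smfart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,enumerate,smfthm}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\length}{length}
\numberwithin{equation}{section}
\title[Multiple points in positive characteristic]{The maximal number of multiple points on a hypersurface in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Le nombre maximal de points multiples d'une hypersurface en caract\'eristique positive}

\begin{document}

\begin{abstract}
We determine asymptotically how many points of multiplicity $m$ a hypersurface of degree $\delta$ with isolated singularities can have in positive characteristic. In $\Pj^n$ the answer is $\delta^n/(m(m-1)^{n-1})$, for all $n,m\geqslant2$ and in every positive characteristic. The same constant occurs on every smooth polarized variety. Hence the polar bound, and its weighted form over finite fields, are asymptotically optimal for each multiplicity separately.
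\end{abstract}
\begin{altabstract}
Nous d\'eterminons asymptotiquement le nombre maximal de points de multiplicit\'e $m$ d'une hypersurface de degr\'e $\delta$ \`a singularit\'es isol\'ees en caract\'eristique positive. Dans $\Pj^n$, il est \'equivalent \`a $\delta^n/(m(m-1)^{n-1})$, quels que soient $n,m\geqslant2$. La m\^eme constante appara\^it sur toute vari\'et\'e lisse polaris\'ee.
\end{altabstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Points of a given multiplicity}

A classical problem asks how many singular points a hypersurface of given degree can have. Let $X\subset\Pj^n$, with $n\geqslant2$, be a hypersurface of degree $\delta$ over an algebraically closed field. Suppose that its singular locus is finite, and write $\mu_y(X)$ for its multiplicity at a point $y$. Intersecting $X$ with $n-1$ general polars gives
\begin{equation}\label{eq:polar}
 \sum_{y\in X}\mu_y(X)\bigl(\mu_y(X)-1\bigr)^{n-1}\leqslant\delta(\delta-1)^{n-1}.
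\end{equation}
This is the inequality underlying the Pl\"ucker--Teissier formula for the class of $X$; see \cite{Teissier,Laumon}. For every $m\geqslant2$ it implies
\begin{equation}\label{eq:tail}
 \#\{y\in X:\mu_y(X)\geqslant m\}\leqslant\frac{\delta(\delta-1)^{n-1}}{m(m-1)^{n-1}}.
\end{equation}

\subsubsection{}
A form of degree $m$ in $n$ variables is called \emph{nonsingular} if it has no nonzero common zero with its partial derivatives. A point of a hypersurface is an \emph{ordinary $m$-fold point} if the initial form of a local equation is nonsingular of degree $m$. For $m=2$ such a point is a node.

When $m$ divides $\delta$, one can substitute $n$ general forms of degree $\delta/m$ into a nonsingular form of degree $m$. This produces $(\delta/m)^n$ ordinary $m$-fold points. The bound~\eqref{eq:tail} is asymptotically larger by the factor $(m/(m-1))^{n-1}$, which grows exponentially with $n$. We are interested in the true constant.

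\subsection{The problem in characteristic zero}

Over the complex numbers,~\eqref{eq:tail} can be improved. A surface in $\Pj^3$ of degree $\delta\geqslant4$ has at most $\frac49\delta(\delta-1)^2$ nodes, by Miyaoka's inequality of 1984 \cite{Miyaoka}, whereas~\eqref{eq:tail} has the constant $\frac12$. Chmutov \cite{Chmutov} constructed surfaces with about $\frac5{12}\delta^3$ nodes. For ordinary triple points the constant $\frac1{12}$ of~\eqref{eq:tail} is lowered to $\frac2{27}$; see \cite{Wahl} and \cite[\S3]{EPS}.

In higher dimension, Varchenko's theorem of 1983 \cite{Varchenko} bounds the number of nodes by $(c_n+o(1))\delta^n$, where $c_n$ tends to zero as $n$ grows. A survey is given in \cite{vanStraten}. The proofs of these improvements depend on Hodge theory or on the Bogomolov--Miyaoka--Yau inequality.

\subsection{Bounds in positive characteristic}

The polar argument works over every field. Liu \cite[Theorem~1.1]{Liu} has recently extended it to arbitrary codimension and to singular loci of any dimension. For a reduced hypersurface $X\subset\Pj^n_{\F_Q}$ of degree $\delta$ whose singular locus has dimension $s\geqslant0$, and for $t=n-s-1$, his theorem reads
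\begin{equation}\label{eq:liu}
 \sum_{y\in X(\F_Q)}\mu_y(X)\bigl(\mu_y(X)-1\bigr)^t\leqslant\delta(\delta-1)^t\pi_s(Q),
\end{equation}
where $\pi_s(Q)=1+Q+\cdots+Q^s$. One purpose of this estimate is to control the number of points above each multiplicity threshold, as required in the determinant method. Liu shows that equality holds for cones over smooth varieties. Their singular points all have multiplicity $\delta$, so they do not decide whether the resulting bound is sharp for a fixed multiplicity.

\subsubsection{}
Several extremal phenomena are known in characteristic $p$. In the plane, equality holds in~\eqref{eq:tail} for suitable line arrangements. General lines treat $m=2$, and arrangements coming from finite affine and projective geometries treat the cases where $m$ or $m-1$ is a power of $p$. Cheng and van Dobben de Bruyn \cite{CvD} and Koll\'ar \cite{Kollar} give plane curves whose singularities behave very differently from the complex ones. Catanese \cite{Catanese} asks for the maximal number of singular points of a normal surface in $\Pj^3$ over an arbitrary algebraically closed field, and studies quartics in characteristic two.

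We show that in positive characteristic the constant in~\eqref{eq:tail} is the true one, for every dimension and every multiplicity.

\subsection{Main results}

From now on $k$ is an algebraically closed field of characteristic $p>0$. Let $Y$ be a smooth irreducible projective variety of dimension $n\geqslant2$ over $k$, and let $L$ be an ample line bundle on $Y$. We denote by $N_m(Y,\delta)$ the maximal number of points of multiplicity at least $m$ on a divisor $X\in|L^\delta|$ with finite singular locus.

\begin{theo}\label{thm:main}
For every integer $m\geqslant2$, as $\delta$ tends to infinity,
\begin{equation}\label{eq:main}
 N_m(Y,\delta)=\frac{(L^n)\,\delta^n}{m(m-1)^{n-1}}\Bigl(1+O(\delta^{-1/5})\Bigr).
\end{equation}
More precisely, for every sufficiently large $\delta$ there is a divisor $X\in|L^\delta|$ with finite singular locus whose number of ordinary $m$-fold points is given by the right side of~\eqref{eq:main}. If $p\nmid m$, one can choose $X$ with no other singular point.
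\end{theo}

The implied constant depends on $Y$, $L$, $m$ and $p$. When $p\mid m$, our divisors may have finitely many further singular points. For special degrees in projective space, an explicit equation comes within a factor $1-m/\delta$ of the upper bound.

\begin{theo}\label{thm:explicit}
Let $n,m\geqslant2$, let $q>1$ be a power of $p$ with $q\equiv1\pmod m$, and put $\delta=(m-1)q+1$. There is a hypersurface of degree $\delta$ in $\Pj^n_k$ with finite singular locus and at least
\[
 \frac{(\delta-m)(\delta-1)^{n-1}}{m(m-1)^{n-1}}
\]
ordinary $m$-fold points.
\end{theo}

\subsubsection{}
The first two multiplicities already show that the complex bounds recalled above fail in every positive characteristic.

\begin{coro}
Over $k$, the maximal number of singular points of a hypersurface of degree $\delta$ in $\Pj^n$ with isolated singularities is asymptotic to $\delta^n/2$. The maximal number of ordinary triple points of a normal surface of degree $\delta$ in $\Pj^3$ is asymptotic to $\delta^3/12$.
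\end{coro}

\begin{proof}
Take $Y=\Pj^n$ and $m=2$, and then $Y=\Pj^3$ and $m=3$. A surface in $\Pj^3$ is normal exactly when its singular locus is finite.
\end{proof}

Returning to finite fields, we find that the points of any single prescribed multiplicity can account for almost all of the right side of~\eqref{eq:liu}.

\begin{coro}\label{cor:finite}
Fix a prime $p$, integers $n,m\geqslant2$ and $0\leqslant s\leqslant n-2$, and a real number $\varepsilon>0$. Put $t=n-s-1$. For every sufficiently large $\delta$ there are a power $Q_0$ of $p$ and a reduced hypersurface $X\subset\Pj^n_{\F_{Q_0}}$ of degree $\delta$, with $\dim\Sing(X)=s$, such that
\[
 \#\{y\in X(\F_Q):\mu_y(X)=m\}\geqslant(1-\varepsilon)\,\frac{\delta(\delta-1)^t\pi_s(Q)}{m(m-1)^t}
\]
for every power $Q$ of $Q_0$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\Pj^{t+1}$ over $\overline{\F}_p$. The resulting hypersurface $X_0$ is reduced, since its singular locus is finite. Choose $Q_0$ such that $X_0$ and its singular points are defined over $\F_{Q_0}$. The equation of $X_0$ defines a cone $X\subset\Pj^n$, whose singular locus is a finite union of linear spaces of dimension $s$. Away from its vertex, $X$ is locally the product of $X_0$ with $\A^s$. Each $m$-fold point of $X_0$ therefore gives $Q^s$ rational points of multiplicity $m$. Finally, $\pi_s(Q)/Q^s$ is as close to one as we wish when $Q_0$ is large.
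\end{proof}

\subsection{Method of proof}

The upper bound is the polar argument. For the lower bound we modify the substitution described above, which is a classical device associated with B.~Segre. Let $\phi$ be a nonsingular form of degree $m$, and let $\Phi_1,\ldots,\Phi_n$ be forms of degree $E$. Suppose that $\phi(\Phi)$ has a factor of degree about $E$, and that this factor absorbs only a proportion $1/m$ of the $E^n$ common zeros of the $\Phi_i$. The complementary factor then has degree $\delta\sim(m-1)E$, and it has
\[
 \frac{m-1}{m}\,E^n\sim\frac{\delta^n}{m(m-1)^{n-1}}
\]
points of multiplicity $m$. This is exactly the constant we want.

\subsubsection{}
The Frobenius map provides such factors, once we allow the coefficients of $\phi$ to be forms of comparatively small degree. Put $u=wz^j-x_2^m-\cdots-x_n^m$. If $q\equiv1\pmod m$ is a power of $p$, then
\begin{equation}\label{eq:idea}
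 u\,\bigl(u^{(q-1)/m}\bigr)^m+(x_2^q)^m+\cdots+(x_n^q)^m=z^{jq}w^q.
\end{equation}
The left side is a diagonal form of degree $m$ evaluated at $n$ forms of large degree. We add general multiples of $z^{jq-1}$ to these $n$ forms. This makes their common zeros outside $V(z)$ simple and preserves divisibility by $z^{jq-1}$. The identity comes from the familiar polynomial $u(u^{(q-1)/m}-1)^m$, which is the quotient of the Lang isogeny of the additive group by the $m$th roots of unity. When $p\mid m$, diagonal forms are singular, and we combine~\eqref{eq:idea} with an Artin--Schreier identity.

Section~\ref{sec:prelim} recalls the local tools and proves the upper bound. Section~\ref{sec:perturb} describes the singularities obtained by perturbing an identity such as~\eqref{eq:idea}. The two identities are constructed in Section~\ref{sec:identities}. Section~\ref{sec:proof} counts the multiple points and proves Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:explicit} and compares the result with characteristic zero.

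\section{Local intersections, general sections, and the polar bound}\label{sec:prelim}

We write $R_a=H^0(Y,L^a)$, and we fix $b_0\geqslant1$ such that $L^a$ is very ample for every $a\geqslant b_0$. Points are closed points. In local computations we trivialize $L$ and regard sections as functions.

\subsection{Local intersection numbers}

If $f_1,\ldots,f_n$ is a system of parameters of $\Ocal_{Y,y}$ and $f_i\in\m_y^{c_i}$, then
\begin{equation}\label{eq:orders}
 \length\Ocal_{Y,y}/(f_1,\ldots,f_n)\geqslant c_1\cdots c_n;
\end{equation}
see \cite[Corollary~12.4]{Fulton}.

Let $A$ be the local ring of a Cohen--Macaulay curve over $k$, possibly nonreduced. A \emph{branch} of $A$ is the discrete valuation $\nu$ at a closed point of the normalization of $A/\mathfrak p$, where $\mathfrak p$ is a minimal prime. Put $c_\nu=\length A_{\mathfrak p}$. If $\nu(f)$ is finite for every branch, then
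\begin{equation}\label{eq:branches}
 \length A/(f)=\sum_\nu c_\nu\,\nu(f);
\end{equation}
see \cite[Lemma~A.2.7 and Example~1.2.3]{Fulton}.

\subsection{General sections}\label{subsec:general}

For $a\geqslant b_0$, the map from $R_a$ to $\Ocal_{Y,y}/\m_y^2$ is surjective at every point $y$. Thus the value and the differential of a section at one point can be prescribed freely.

We combine this with the usual dimension count. Let $V$ be a finite-dimensional vector space, let $Y'\subset Y$ be locally closed, and let $Z\subset Y'\times V$ be constructible. If every fibre of $Z\to Y'$ has codimension at least $c$ in $V$, then $\dim Z\leqslant\dim Y'+\dim V-c$. In particular, when $c>\dim Y'$, the fibre of $Z$ over a general element of $V$ is empty. This argument is valid in every characteristic.

\subsection{The polar bound}

The following is the classical argument for~\eqref{eq:polar}, with twisted vector fields in place of partial derivatives. Fix an integer $c$ such that $T_Y\otimes L^c$ is globally generated. For $\Pj^n$ one can take $c=-1$.

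\begin{prop}\label{prop:upper}
If $X\in|L^\delta|$ has finite singular locus, then
\[
 \sum_{y\in X}\mu_y(X)\bigl(\mu_y(X)-1\bigr)^{n-1}\leqslant\delta(\delta+c)^{n-1}(L^n).
\]
\end{prop}

\begin{proof}
Let $F$ define $X$. Contracting $dF|_X$ with the global sections of $T_Y\otimes L^c$ gives a space of sections of $L^{\delta+c}|_X$ whose base locus is $\Sing(X)$. No subvariety of positive dimension lies in this base locus. We can therefore choose $n-1$ members successively so that their common zero scheme on $X$ is finite. Its length is $\delta(\delta+c)^{n-1}(L^n)$.

At a point $y$ of multiplicity $\mu\geqslant2$, each member is the restriction of a derivative of $F$, which lies in $\m_y^{\mu-1}$. By~\eqref{eq:orders}, the local length is at least $\mu(\mu-1)^{n-1}$.
\end{proof}

\section{Perturbing an identity between sections}\label{sec:perturb}

This section contains the part of the construction which does not use the characteristic. We start from an identity, perturb its arguments, and determine all the singular points of the resulting divisor.

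\subsection{The setting}

Let $z\in R_b$ define a smooth divisor $H$, and put $U=Y\setminus H$. Let $\tau\geqslant3$, $D$ and $a_1,\ldots,a_n$ be integers with $a_i-(\tau-1)b\geqslant b_0$. Consider a form of degree $m$ in variables $T_1,\ldots,T_n$,
\[
 \phi=\sum_{|\alpha|=m}c_\alpha T^\alpha,\qquad c_\alpha\in R_{D-\alpha_1a_1-\cdots-\alpha_na_n}.
\]
It defines a hypersurface in the total space of the vector bundle $\mathcal E=\bigoplus_iL^{a_i}|_U$. Let $\Sigma$ be the singular locus of this hypersurface. Locally, $\Sigma$ consists of the pairs $(y,T)$ at which $\phi$, the derivatives $\partial_i\phi=\partial\phi/\partial T_i$, and the differential $d_y\phi$ in the directions of $Y$ all vanish. It contains the zero section. We write $\phi_y$ for the form obtained by evaluating the coefficients at $y$.

Suppose that we are given sections $\Psi_i\in R_{a_i}$ and $W\in R_{D-\tau b}$ such that
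\begin{equation}\label{eq:identity}
 \phi(\Psi_1,\ldots,\Psi_n)=z^\tau W.
\end{equation}
Put
\[
 \Gamma_i=(\partial_i\phi)(\Psi),\qquad B=H\cap V(\Gamma_1,\ldots,\Gamma_n).
\]
We impose two hypotheses.
\begin{enumerate}[(H1)]
\item The form $\phi_y$ is nonsingular for $y$ in a dense open subset $U_0$ of $U$, and $\dim\Sigma\leqslant n$.
\item Every $\Gamma_i$ vanishes to order at least two at each point of $B$, and $B\cap V(W)$ is finite.
\end{enumerate}

\subsection{The perturbed divisor}

For sections $S_i\in R_{a_i-(\tau-1)b}$, set
\[
 \Phi_i=\Psi_i+z^{\tau-1}S_i.
\]
Expanding and using~\eqref{eq:identity}, we obtain $\phi(\Phi)=z^{\tau-1}F$, where $F\in R_{D-(\tau-1)b}$ and
\begin{equation}\label{eq:expansion}
 F\equiv zW+\sum_{i=1}^n\Gamma_iS_i\pmod{z^{\tau-1}}.
\end{equation}

\begin{prop}\label{prop:perturb}
Assume {\rm(H1)} and {\rm(H2)}. For general $S=(S_1,\ldots,S_n)$, the divisor $X=V(F)$ has the following properties.
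\begin{enumerate}[(i)]
\item The common zeros of the $\Phi_i$ in $U$ are simple, and each is an ordinary $m$-fold point of $X$.
\item The singular locus of $X$ is finite and equal to
\[
 \{y\in U:(y,\Phi(y))\in\Sigma\}\cup\bigl(B\cap V(W)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
At a point $y\in U$ the section $z$ is a unit. As $S$ varies, the pair $(\Phi(y),d\Phi(y))$ is therefore an affine-linear function of $S$ which takes every value.

The conditions $\Phi(y)=0$ and $\det d\Phi(y)=0$ together have codimension $n+1$. The condition $\Phi(y)=0$ has codimension $n$, while $\dim(U\setminus U_0)<n$. By \S\ref{subsec:general}, for general $S$ every zero $y$ of $\Phi$ in $U$ is simple and lies in $U_0$. The $\Phi_i$ are then local parameters at $y$, and the initial form of $F$ is a nonzero multiple of $\phi_y(\Phi)$. This proves (i).

A point $y\in U$ is singular on $X$ exactly when
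\[
 \phi=0,\qquad d_y\phi+\sum_i(\partial_i\phi)\,d\Phi_i(y)=0
\]
at $(y,\Phi(y))$. Suppose that some $\partial_i\phi$ is nonzero there. The first equation then confines $\Phi(y)$ to a hypersurface, and the second imposes $n$ independent conditions on $d\Phi(y)$. This case has codimension $n+1$, so it does not occur for general $S$. If all the $\partial_i\phi$ vanish, the two equations say that $(y,\Phi(y))\in\Sigma$.

The map $(y,S)\mapsto(y,\Phi(y))$ is an affine bundle over $\mathcal E$, and $\Sigma$ has codimension at least $n$ in $\mathcal E$. Its inverse image has dimension at most that of the space of sections $S$. Hence, for general $S$, only finitely many $y$ satisfy $(y,\Phi(y))\in\Sigma$.

Now let $y\in H$. Since $\tau\geqslant3$, the congruence~\eqref{eq:expansion} holds modulo $\m_y^2$. If $y\notin B$, some $\Gamma_i$ is a unit at $y$, so the value and the differential of $F$ at $y$ are arbitrary. A singular point of this kind has codimension $n+1$ and does not occur for general $S$. If $y\in B$, then (H2) gives $F\equiv zW\pmod{\m_y^2}$. Thus $y$ is singular exactly when $W(y)=0$. This proves (ii).
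\end{proof}

\section{Two Frobenius identities}\label{sec:identities}

We now construct identities of the form~\eqref{eq:identity} which satisfy (H1) and (H2). The first treats multiplicities prime to $p$, and the second treats the remaining ones.

\subsection{The common data}\label{subsec:data}

Write $m=rm'$, where $r$ is a power of $p$ and $p\nmid m'$. Let $q\geqslant3$ be a power of $\max\{p,r\}$ with $q\equiv1\pmod{m'}$. Put
\[
 \kappa=(1-1/q)^2,\qquad
 \rho=\begin{cases}q&\text{if }r=1,\\ q^2&\text{if }r>1.\end{cases}
\]
Choose positive integers $b,e,j$ with
\begin{equation}\label{eq:constraint}
 b\geqslant b_0,\qquad jb\leqslant\kappa e,
\end{equation}
and set
\[
 \omega=me-jb,\qquad\tau=j\rho,\qquad D=m\rho e.
\]
Both $e$ and $\omega$ are at least $b_0$. In each case we shall specify a nonsingular form $g(T_2,\ldots,T_n)$ of degree $m$ with coefficients in $\F_p$. Choose general sections $z\in R_b$, then $x_2,\ldots,x_n\in R_e$, then $w\in R_\omega$. Define
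\begin{equation}\label{eq:u}
 u=wz^j-g(x_2,\ldots,x_n)\in R_{me},\qquad W=w^\rho.
\end{equation}
By Bertini's theorem, $H=V(z)$ is smooth, and $z,x_2,\ldots,x_n$ meet transversally in a set $B_0$ of $be^{n-1}(L^n)$ points. The section $w$ does not vanish on $B_0$. Moreover, as $w$ varies, the value and the differential of $u$ at any point of $U$ are arbitrary.

In both constructions we shall have
\begin{equation}\label{eq:weights}
 \kappa\rho e\leqslant a_i\leqslant\rho e\quad(1\leqslant i\leqslant n),
 \qquad\Psi_i=x_i^{a_i/e}\quad(2\leqslant i\leqslant n).
\end{equation}
Together with~\eqref{eq:constraint}, this gives $a_i-(\tau-1)b\geqslant b\geqslant b_0$, as required in Section~\ref{sec:perturb}. The section $F$ will belong to $R_\delta$, where
\begin{equation}\label{eq:degree}
 \delta=D-(\tau-1)b=\rho\omega+b.
\end{equation}

\subsection{Multiplicity prime to the characteristic}

Suppose that $r=1$. Take $g=T_2^m+\cdots+T_n^m$ and
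\[
 \phi=uT_1^m+g,\qquad\Psi_1=u^{(q-1)/m},\qquad\Psi_i=x_i^q\quad(i\geqslant2).
\]
Here $a_1=(q-1)e$ and $a_i=qe$ for $i\geqslant2$.

\begin{prop}\label{prop:tame}
These data satisfy~\eqref{eq:identity}, {\rm(H1)} and {\rm(H2)}. Moreover, $\Sigma$ is the zero section and $B\cap V(W)$ is empty.
\end{prop}

\begin{proof}
We have $\phi(\Psi)=u^q+g(x)^q=z^{jq}w^q$. The form $\phi_y$ is nonsingular wherever $u(y)\ne0$. At a point of $\Sigma$ with $T\ne0$ we would have $T_2=\cdots=T_n=0$, $T_1\ne0$, $u(y)=0$ and $du(y)=0$. For general $w$, the section $u$ has no singular zero in $U$, by \S\ref{subsec:general}. Hence $\Sigma$ is the zero section.

The sections $\Gamma_i$ are
\[
 \Gamma_1=m\,u^{1+(m-1)(q-1)/m},\qquad\Gamma_i=m\,x_i^{q(m-1)}\quad(i\geqslant2).
\]
Their common zero set on $H$ is $B_0$. They vanish there to order at least two, and $w$ does not vanish there.
\end{proof}

\subsection{Multiplicity divisible by the characteristic}

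Suppose that $r>1$. We use a variant of the chain form in \cite[\S6.2]{Liu}. For $n\geqslant3$, put
\[
 g=T_2^m+T_3^m+\sum_{i=2}^{n-1}T_iT_{i+1}^{m-1}.
\]
For $n=2$, put $g=T_2^m$, and read $T_3$ as zero in what follows. Write $T''=(T_3,\ldots,T_n)$ and $g_0(T'')=g(0,T'')$. Note that $\partial_2g=T_3^{m-1}$.

\begin{lemm}\label{lem:chain}
The form $g$ is nonsingular. The common zeros of the partial derivatives of $g_0$ lie in a linear subspace $\Lambda\subset k^{n-2}$ on which the coordinate $T_3$ is injective and $g_0=T_3^m$.
\end{lemm}

\begin{proof}
The case $n=2$ is immediate. For $3\leqslant i\leqslant n$ we have
\[
 \partial_ig=T_{i+1}^{m-1}-T_{i-1}T_i^{m-2},
\]
where $T_{n+1}=0$. At a common zero of the partial derivatives of $g$, we first get $T_3=0$. If $m>2$, induction gives $T_4=\cdots=T_n=0$. If $m=2$, we get $T_{i+1}=T_{i-1}$, so the coordinates of odd index vanish and those of even index equal $T_2$. In either case the point lies on a line with coordinate $T_2$, on which $g=T_2^m$. Thus $g$ is nonsingular. The same computation, with the indices shifted by one, applies to $g_0$.
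\end{proof}

\subsubsection{}
Write $q=r^l$, and put
\[
 v=u^{(q-1)/m'},\qquad\theta=x_2^{q-1},\qquad h=x_2^{2q-1}.
\]
Both $v$ and $\theta^r$ belong to $R_{r(q-1)e}$. Define
\begin{align*}
 \beta&=T_1^r-\theta^{r-1}T_1T_2^{r-1}+vT_2^r,\\
 \phi&=u^q\beta^{m'}+g(hT_2,T_3,\ldots,T_n),
\end{align*}
and
\begin{equation}\label{eq:Psi}
 \Psi_1=\sum_{i=0}^{l-1}v^{r^i}\theta^{q-r^{i+1}},\qquad
 \Psi_2=\theta^{q-1},\qquad
 \Psi_i=x_i^{q^2}\quad(i\geqslant3).
\end{equation}
Here $a_1=q(q-1)e$, $a_2=(q-1)^2e$, and $a_i=q^2e$ for $i\geqslant3$. With these weights $\phi$ is homogeneous of weight $D=mq^2e$, and~\eqref{eq:weights} holds.

\begin{prop}\label{prop:wild}
These data satisfy~\eqref{eq:identity}, {\rm(H1)} and {\rm(H2)}.
\end{prop}

\begin{proof}
\emph{The identity.} Put $\eta=v/\theta^r$ and $\xi=\Psi_1/\theta^q$. Then $\xi=\sum_{i<l}\eta^{r^i}$, and so $\xi^r-\xi+\eta=\eta^q$. Multiplying by $\theta^{rq}$ gives
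\begin{equation}\label{eq:AS}
 \beta(\Psi_1,\Psi_2)=v^q.
\end{equation}
Since $h\Psi_2=x_2^{q^2}$, we obtain
\[
 \phi(\Psi)=u^qv^{qm'}+g(x)^{q^2}=u^{q^2}+g(x)^{q^2}=z^\tau W.
\]

\emph{Hypothesis} (H1). The differential $du$ does not depend on the trivialization of $L$, up to a unit, because $p\mid me$. For general $w$, neither $u$ nor $du$ vanishes identically on a component of $V(x_2)\cap U$. Hence
\[
 \Delta=U\cap V\bigl(ux_2(u-x_2^m)\bigr)
\]
is a divisor in $U$, and
\[
 \Delta'=\{y\in U:x_2(y)=0,\ u(y)\,du(y)=0\}
\]
has codimension at least two. We claim that $\phi_y$ is nonsingular for $y\notin\Delta$, that the fibre $\Sigma_y$ has dimension at most one for $y\notin\Delta'$, and that $\dim\Sigma_y\leqslant2$ for every $y\in U$. These assertions imply (H1). There are three cases.

First suppose that $u(y)x_2(y)\ne0$, and let $T$ be a common zero of $\phi_y$ and its partial derivatives. We have
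\[
 \partial_1\phi=-m'u^q\beta^{m'-1}\theta^{r-1}T_2^{r-1}.
\]
Thus either $T_2=0$, or $m'\geqslant2$ and $\beta=0$. In the second situation $u^q\beta^{m'}$ vanishes to order at least two at $T$, and the nonsingularity of $g$ again gives $T_2=0$. The equations $\partial_i\phi=0$ for $i\geqslant3$ now give $T''\in\Lambda$. The equations $\phi=0$ and $\partial_2\phi=0$ become
\begin{equation}\label{eq:two}
 u^qT_1^m+T_3^m=0,\qquad hT_3^{m-1}+\epsilon\,u^q\theta T_1^{m-1}=0,
\end{equation}
where $\epsilon=1$ if $r=2$, and $\epsilon=0$ otherwise. The first equation shows that $\dim\Sigma_y\leqslant1$. It also shows that $T_1T_3\ne0$ if $T\ne0$. In that case the second equation forces $r=2$. Multiplying it by $T_3$ and using the first, we get $T_3=(h/\theta)T_1=x_2^qT_1$. It follows that $u^q=x_2^{qm}$, and hence $y\in\Delta$.

Next suppose that $u(y)=0$ and $x_2(y)\ne0$. Then $\phi_y=g(hT_2,T'')$, so $\Sigma_y$ lies in the $T_1$-axis.

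Finally suppose that $x_2(y)=0$. Then $\beta=T_1^r+vT_2^r$ at $y$, and a point of $\Sigma_y$ satisfies
\begin{equation}\label{eq:three}
 T''\in\Lambda,\qquad u^q\beta^{m'}+T_3^m=0.
\end{equation}
These conditions define a set of dimension at most two. Assume also that $y\notin\Delta'$. The sections $u^q$, $\theta^{r-1}$ and $h$ have zero differential at $y$, since $q\geqslant3$. Therefore
\[
 d_y\phi=m'u^q\beta^{m'-1}T_2^r\,dv.
\]
Here $dv(y)\ne0$, because the exponent $(q-1)/m'$ is prime to $p$. So $T_2=0$ or $\beta=0$. If $T_2=0$, then~\eqref{eq:three} defines a set of dimension at most one. If $\beta=0$, then~\eqref{eq:three} gives $T''=0$, and $(T_1,T_2)$ lies on a line. This proves the claim.

\emph{Hypothesis} (H2). Using~\eqref{eq:AS}, we compute
\begin{align*}
 \Gamma_1&=-m'u^qv^{q(m'-1)}\theta^{r-1}\Psi_2^{r-1},\\
 \Gamma_2&=m'u^qv^{q(m'-1)}\theta^{r-1}\Psi_1\Psi_2^{r-2}+h\,(\partial_2g)(x)^{q^2},\\
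 \Gamma_i&=(\partial_ig)(x)^{q^2}\qquad(i\geqslant3).
\end{align*}
Let $y\in B$, and suppose that $x_2(y)\ne0$. Then $\Gamma_1(y)=0$ gives $u(y)=0$, and hence $g(x(y))=0$, as $z(y)=0$. The other equations show that all partial derivatives of $g$ vanish at $x(y)$. This contradicts Lemma~\ref{lem:chain}. Thus $x_2(y)=0$, and then $(x_3(y),\ldots,x_n(y))\in\Lambda$.

The sections $\Gamma_1$ and $\Gamma_2$ are divisible by $x_2^2$, and the other $\Gamma_i$ are $p$th powers. All of them therefore vanish to order at least two on $B$. Moreover, $B$ lies in the set
\[
 \{z=x_2=0,\ (x_3,\ldots,x_n)\in\Lambda\},
\]
which does not depend on $w$. Since $\dim\Lambda\leqslant1$, this set is cut out by at least $n-1$ general very ample divisors, and it has dimension at most one. A general $w$ has finitely many zeros on it.
\end{proof}

\section{Counting the multiple points and the proof of the theorem}\label{sec:proof}

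It remains to count the zeros of $\Phi$ in $U$ and to choose the parameters. We treat the two constructions together, with $S$ general as in Proposition~\ref{prop:perturb}.

\subsection{The zeros absorbed by the divisor $H$}

\begin{prop}\label{prop:count}
The number of common zeros of $\Phi_1,\ldots,\Phi_n$ in $U$ is
\begin{equation}\label{eq:count}
 (L^n)\,a_1\cdots a_n\,\frac{\omega}{me}.
\end{equation}
\end{prop}

\begin{proof}
On $H$ we have $\Phi_i=\Psi_i$. By~\eqref{eq:weights}, every common zero on $H$ belongs to $B_0$. The zero scheme of $\Phi$ is thus finite, and its length is $(L^n)a_1\cdots a_n$. Its points in $U$ are simple.

Fix $y\in B_0$. The sections $z,x_2,\ldots,x_n$ are local parameters at $y$. Hence
\[
 A=\Ocal_{Y,y}/(\Phi_2,\ldots,\Phi_n)
\]
is Cohen--Macaulay of dimension one, and
\[
 \length A/(z)=\prod_{i=2}^n\frac{a_i}{e}.
\]
Let $\nu$ be a branch of $A$, rescaled so that $\nu(z)=1$. For $i\geqslant2$, the relation $x_i^{a_i/e}=-z^{\tau-1}S_i$ gives
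\[
 \nu(x_i)\geqslant\frac{\tau-1}{\rho}=j-\frac1\rho>\frac jm.
\]
The last inequality holds because $m\geqslant2$ and $\rho\geqslant3$. Thus $\nu(g(x))>j$. Since $w$ is a unit at $y$, we conclude from~\eqref{eq:u} that $\nu(u)=j$.

If $r=1$, it follows that $\nu(\Psi_1)=j(q-1)/m$. If $r>1$, then
\[
 \nu(v)=\frac{rj(q-1)}{m}<r(q-1)\,\nu(x_2)=\nu(\theta^r).
\]
Consequently the last term $v^{q/r}$ of the sum in~\eqref{eq:Psi} has strictly smaller valuation than all the others, and $\nu(\Psi_1)=jq(q-1)/m$. In both cases
\[
 \nu(\Psi_1)=\frac{ja_1}{me}\leqslant\frac\tau2<\tau-1.
\]
Hence $\nu(\Phi_1)=ja_1/(me)$ on every branch. Applying~\eqref{eq:branches} to $\Phi_1$ and to $z$, we obtain
\[
 \length A/(\Phi_1)=\frac{ja_1}{me}\prod_{i=2}^n\frac{a_i}{e}.
\]
The set $B_0$ has $be^{n-1}(L^n)$ points, so its total contribution is $(L^n)a_1\cdots a_n\,jb/(me)$. Subtracting this from the total length gives~\eqref{eq:count}, because $\omega=me-jb$.
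\end{proof}

\subsection{Proof of the main theorem}

The inequality $jb\leqslant\kappa e$ limits the power of $z$ that can be removed, and we take $j$ almost as large as it allows. The freedom in $b$ lets us reach every large degree.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} gives
\[
 N_m(Y,\delta)\leqslant\frac{\delta(\delta+c)^{n-1}(L^n)}{m(m-1)^{n-1}},
\]
which is the upper bound in~\eqref{eq:main}.

For the lower bound, let $\delta$ be large. The integers $q$ allowed in \S\ref{subsec:data} contain a geometric progression, so we can choose $q\asymp\delta^{1/5}$. Let $b$ be the integer with
\[
 b_0\leqslant b<b_0+m\rho,\qquad b\equiv\delta\pmod{m\rho}.
\]
Then $\omega=(\delta-b)/\rho$ is a multiple of $m$, and $\rho b=O(q^4)=O(\delta^{4/5})$. Let $j$ be the largest multiple of $m$ such that
\[
 (m-\kappa)\,jb\leqslant\kappa\omega.
\]
It is positive for large $\delta$, since $\omega/b\gg\delta^{1/5}$. Put $e=(\omega+jb)/m$, which is an integer. The inequality defining $j$ is equivalent to $jb\leqslant\kappa e$, so~\eqref{eq:constraint} holds. The maximality of $j$ gives
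\begin{equation}\label{eq:e}
 e>\frac{\omega}{m-\kappa}-b.
\end{equation}

By Propositions~\ref{prop:tame} and~\ref{prop:wild}, we may apply Proposition~\ref{prop:perturb}. We obtain a divisor $X$ with finite singular locus, which belongs to $|L^\delta|$ by~\eqref{eq:degree}. By Proposition~\ref{prop:count},~\eqref{eq:weights} and~\eqref{eq:e}, its number of ordinary $m$-fold points is at least
\[
 \frac{(L^n)\kappa^n}{m}\,(\rho\omega)(\rho e)^{n-1}
 \geqslant\frac{(L^n)\kappa^n}{m}\,(\delta-b)
 \left(\frac{\delta-b}{m-\kappa}-\rho b\right)^{n-1}.
\]
Since $1-\kappa=O(\delta^{-1/5})$ and $\rho b=O(\delta^{4/5})$, the right side equals
\[
 \frac{(L^n)\,\delta^n}{m(m-1)^{n-1}}\Bigl(1+O(\delta^{-1/5})\Bigr).
\]
If $p\nmid m$, Proposition~\ref{prop:tame} and Proposition~\ref{prop:perturb}(ii) show that the singular points of $X$ are exactly the zeros of $\Phi$ in $U$. All of them are ordinary $m$-fold points.
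\end{proof}

\section{Explicit examples and comparison with characteristic zero}\label{sec:examples}

In projective space, the perturbation of~\eqref{eq:idea} can be written down in the smallest possible degrees. We first give this equation. We then explain why the constant must be different for complex surfaces, whatever the multiplicity.

\subsection{Hypersurfaces of degree $(m-1)q+1$}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Use coordinates $z,x_1,\ldots,x_n$ on $\Pj^n$. Let $w$ be a general form of degree $m-1$, and put
\[
 \ell=\frac{q-1}{m},\qquad u=wz-\sum_{i=2}^nx_i^m.
\]
Define $F$ by
\begin{equation}\label{eq:explicit}
 z^{q-1}F=u\,(u^\ell-z^{q-1})^m+\sum_{i=2}^n(x_i^q-x_iz^{q-1})^m.
\end{equation}
By~\eqref{eq:idea}, $F$ is a form of degree $\delta$, and
\begin{equation}\label{eq:infinity}
 F\equiv zw^q-m\Bigl(u^{\delta/m}+\sum_{i=2}^nx_i^\delta\Bigr)\pmod{z^{q-1}}.
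\end{equation}

On the chart $z=1$, the relation $m\ell=q-1$ gives
\[
 dF=-(u^\ell-1)^{m-1}du-m\sum_{i=2}^n(x_i^q-x_i)^{m-1}dx_i.
\]
Consider a singular point with $u^\ell\ne1$. At a given point of the chart, the equation $F=0$ leaves finitely many values for $u$, and $dF=0$ then determines $du$. These are $n+1$ conditions on $w$, so no such point exists for general $w$. At a singular point with $u^\ell=1$, the formula for $dF$ gives $x_2,\ldots,x_n\in\F_q$.

There are $\ell q^{n-1}$ such choices of $(u,x_2,\ldots,x_n)$. For general $w$, each gives a separable equation of degree $m-1$ in $x_1$. At each solution, the functions $u^\ell-1$ and $x_i^q-x_i$ are local parameters. The initial form of $F$ in these parameters is diagonal with nonzero coefficients, and $p\nmid m$. We thus obtain
\[
 (m-1)\,\ell q^{n-1}=\frac{(\delta-m)(\delta-1)^{n-1}}{m(m-1)^{n-1}}
\]
ordinary $m$-fold points.

It remains to examine the hyperplane $z=0$. We have $q\geqslant3$, and $\delta=1$ in $k$. On this hyperplane,~\eqref{eq:infinity} therefore gives
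\[
 \frac{\partial F}{\partial x_i}=m\,x_i^{m-1}\bigl(u^{\delta/m-1}-x_i^{\delta-m}\bigr)\quad(i\geqslant2),
 \qquad
 \frac{\partial F}{\partial z}=w^q-u^{\delta/m-1}w.
\]
At a singular point, the ratios of the nonzero coordinates among $x_2,\ldots,x_n$ are $(\delta-m)$th roots of unity. The singular points at infinity thus lie on finitely many lines through $o=[0:1:0:\cdots:0]$. The form $\partial F/\partial z$ takes the nonzero value $w(o)^q$ at $o$, so it has finitely many zeros on each of these lines. Hence the singular locus is finite.
\end{proof}

\subsection{Complex surfaces}

\begin{rema}
Let $X\subset\Pj^3_{\mathbb C}$ be a surface of degree $\delta$ whose singularities are $N$ ordinary $m$-fold points, where $m\geqslant3$. The following standard computation extends the bound for triple points quoted in the introduction. Let $\widetilde X$ be the blow-up of these points, with exceptional divisor $E$ and hyperplane class $M$. Then
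\[
 K_{\widetilde X}+E=(\delta-4)M-(m-3)E.
\]
The polar system $(\delta-1)M-(m-1)E$ has no base point, so this class is nef and big when $\delta$ is large. The logarithmic Miyaoka--Yau inequality \cite{Miyaoka} bounds its square by three times the Euler characteristic of $\widetilde X\setminus E$. This reads
\[
 \delta(\delta-4)^2-Nm(m-3)^2\leqslant3\Bigl(\delta(\delta^2-4\delta+6)-N\bigl((m-1)^3+1\bigr)\Bigr),
\]
or equivalently
\[
 N\leqslant\frac{2\,\delta(\delta-1)^2}{m^2(2m-3)}.
\]
The constant here is strictly smaller than $1/(m(m-1)^2)$. For $m=2$, Miyaoka's constant $\frac49$ is likewise smaller than $\frac12$. Thus, when $p\nmid m$ and $\delta$ is large, no complex surface of degree $\delta$ has the same singularities as the surface in $\Pj^3_k$ given by Theorem~\ref{thm:main}.
\end{rema}

\begin{rema}
Theorem~\ref{thm:main} treats one multiplicity at a time. We do not know whether every mixture of multiplicities permitted by~\eqref{eq:polar} is asymptotically realized in characteristic $p$. The degrees in our construction exceed $p$. It would also be interesting to know how large $p$ must be, in terms of $\delta$, for the complex bounds to hold.
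\end{rema}

\begin{thebibliography}{99}

\bibitem{Catanese} F.~Catanese, \emph{The number of singular points of quartic surfaces (char${}=2$)}, arXiv:2106.06643 (2021).

\bibitem{CvD} R.~Cheng and R.~van Dobben de Bruyn, \emph{Unbounded negativity on rational surfaces in positive characteristic}, arXiv:2103.02172 (2021).

\bibitem{Chmutov} S.~V.~Chmutov, \emph{Examples of projective surfaces with many singularities}, J. Algebraic Geom. \textbf{1} (1992), 191--196.

\bibitem{EPS} S.~Endra\ss, U.~Persson and J.~Stevens, \emph{Surfaces with triple points}, J. Algebraic Geom. \textbf{12} (2003), 367--404.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Kollar} J.~Koll\'ar, \emph{Planar, rational curves over $\F_2$, whose only singularity is a double point}, arXiv:2603.04211 (2026).

\bibitem{Laumon} G.~Laumon, \emph{Degr\'e de la vari\'et\'e duale d'une hypersurface \`a singularit\'es isol\'ees}, Bull. Soc. Math. France \textbf{104} (1976), 51--63.

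\bibitem{Liu} C.~Liu, \emph{Counting multiplicities in projective varieties over a finite field}, arXiv:2611.41644 (2026).

\bibitem{Miyaoka} Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{vanStraten} D.~van Straten, \emph{The spectrum of hypersurface singularities}, arXiv:2003.00519 (2020).

\bibitem{Teissier} B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{Varchenko} A.~N.~Varchenko, \emph{Semicontinuity of the spectrum and an upper bound for the number of singular points of a projective hypersurface}, Soviet Math. Dokl. \textbf{27} (1983), 735--739.

\bibitem{Wahl} J.~Wahl, \emph{Miyaoka--Yau inequality for normal surfaces and local analogues}, Contemp. Math. \textbf{162} (1994), 381--402.

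\end{thebibliography}
\end{document}
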